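# Capillary Dynamics of Edge Excitations of the Laughlin Droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Hamiltonian of the edge excitations of the $\nu=1/3$ Laughlin droplet from the microscopic theory. A short-range interaction, projected on the edge states, is a local function of the chiral boson to all orders in the inverse radius $1/R$. This proves the locality conjecture of Fern, Bondesan and Simon at this filling. The leading part of every multi-boson vertex is fixed by one constant, the coefficient of the perimeter in the ground-state energy, and the spectrum is that of free capillary waves up to $O(R^{-5})$. For the Coulomb interaction we prove the spectrum that Cappelli, Trugenberger and Zemba proposed on symmetry grounds. We also find its first correction, which is universal, of order $R^{-3}\log R$, and proportional to $1-2\nu$. The proofs use the recently established gap of the Haldane pseudopotential and apply to any filling $1/m$ with such a gap.

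## 1. Introduction

The low-energy states of a quantum Hall droplet are waves on its boundary, and they carry a representation of the Abelian current algebra [2]. The algebra does not determine their energies. Cappelli, Trugenberger and Zemba [1] computed these for the filled Landau level. They found free bosons, with dispersion $k\log k/R$ for the Coulomb interaction and $k(k^2-1)/R^3$ for short-range interactions. They passed to fractional filling by assuming that the Coulomb Hamiltonian keeps its form. The same dispersion laws had been obtained from hydrodynamics and from a Feynman-type ansatz [3].

Later work at fractional filling has relied on bosonization rules [4] or on numerics [5]. The most systematic treatment is that of Fern, Bondesan and Simon [6], who build on Dubail, Read and Rezayi [7]. They *conjecture* that the projected interaction is a local operator of the edge theory. They then constrain it by symmetries and fit the remaining couplings. Locality is not evident, and a non-local Benjamin–Ono term has also been proposed [8].

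In this paper we prove locality, identify the leading couplings, and treat the Coulomb interaction by the same method.

We work in the lowest Landau level, with measure $e^{-|z|^2}d^2z/\pi$ and odd $m=1/\nu$. Let $\Pi_{ij}$ project a pair on relative angular momenta smaller than $m$. Put $H=\sum_{i<j}\Pi_{ij}$, and let $P$ project on the kernel of $H$, the *zero modes*. We use the gap property

$$H\ge\gamma(1-P),\qquad \gamma>0\ \text{independent of the particle number}.\tag{1.1}$$

For $m=1$ it is trivial, since $P=1$. For $m=3$ it is a theorem. It was proved on the sphere in [9], and the planar statement (1.1), with $\gamma=1/5$, is contained in Corollary 1.3 of [10]. For $m\ge5$ it is an assumption.

Let $\Omega\propto\prod_{i<j}(z_i-z_j)^m$ be the normalized Laughlin state of $N$ electrons, and $R=\sqrt{mN}$. The polynomial zero modes are symmetric polynomials times $\Omega$, and we call the degree of that factor the *level*. For $k>0$ put $p_k=\sum_i z_i^k$ and $J_k=R^{-k}p_k$. The states $|\lambda\rangle=J_{\lambda_1}\cdots J_{\lambda_s}\Omega$, labelled by partitions, form a basis of each level up to $N$. With $J_{-k}=\nu k\,\partial/\partial J_k$, define the chiral boson and its local integrals,

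$$\varphi(w)=\sum_{k\ne0}\frac{J_{-k}\,w^k}{\nu k},\qquad T_{\beta}=\oint\frac{dw}{2\pi i w}:\prod_{i=1}^n\frac{w^{\beta_i}\,\partial^{\beta_i}\varphi(w)}{\beta_i!}:\ ,\qquad |\beta|=\sum_i\beta_i .$$

As in [6], the edge Hamiltonian of an interaction $V$ is $PVP$. We write $E_N=\langle\Omega|V|\Omega\rangle$, and call $V$ *short-range* if its pseudopotentials $V_l$ decrease faster than any power of $l$. The following statements hold at any fixed level as $N\to\infty$.

**I. Locality.** *For short-range $V$ and every $M$, the matrix of $PVP$ in the basis $|\lambda\rangle$ is*

$$E_N+\sum_{n\ge2}\frac1{n!}\sum_{\substack{\beta_1,\dots,\beta_n\ge2\\ |\beta|\le M}}\frac{g_\beta}{R^{|\beta|-1}}\,T_\beta+O(R^{-M}).\tag{1.2}$$

*Each coupling $g_\beta$ is bounded in $N$ and independent of the level and of $M$.*

**II. Capillary law.** *For short-range $V$ there are constants $\varepsilon,\alpha$ such that*

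$$E_N=\pi R^2\varepsilon+2\pi R\,\alpha+O(1),\qquad g_{2,\dots,2}=-2\pi\,(2n-3)!!\,\alpha+O(1/R),\tag{1.3}$$

*where $n$ is the number of indices. The eigenvalues of $PVP$ are*

$$E_\lambda=E_N+\frac{\pi\hat\alpha_N}{2\nu R^3}\sum_i\lambda_i(\lambda_i^2-1)+O(R^{-5}),\tag{1.4}$$

*where $\hat\alpha_N=\alpha+O(1/R)$ does not depend on $\lambda$.*

**III. Coulomb law.** *For $V=\sum_{i<j}e^2/|z_i-z_j|$, the eigenvalues of $PVP$ are $E_N+\sum_i\omega_{\lambda_i}+O(R^{-3})$, with*

$$\omega_k=-\frac{2\nu e^2}{\pi R}\,k\sum_{l=2}^k\frac1{2l-1}+\frac{(1-2\nu)\,e^2}{8\pi}\,k(k^2-1)\,\frac{\log R}{R^3}.\tag{1.5}$$

A harmonic confinement adds a term proportional to the level. At large $k$, the first term of (1.5) then gives the fractional spectrum proposed in [1].

In section 2 we derive a sharp edge and the current algebra from the gap. In section 3 we prove I and relate the couplings to the edge tension. In section 4 we compute the spectra and compare droplets of different charge, which completes II and III. Two technical estimates are proved in the appendices.

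## 2. Kinematics of the Laughlin droplet

We write $\langle A\rangle=\langle\Omega|A|\Omega\rangle$. For $x=re^{i\theta}$ we put $\xi=r-R$. The sign $\simeq$ means equality up to $O(R^{-\infty})$. A quantity is $O_e(R^{-a})$ if it is bounded by $C_qR^{-a}(1+|\xi|)^{-q}$ for every $q$. Constants never depend on $N$.

### 2.1. Local operators

Let $c_j$ annihilate the orbital $z^j/\sqrt{j!}$. Let $L=\sum z_i\partial_i$, $L_0=\langle L\rangle$ and $A^\theta=e^{-i\theta L}Ae^{i\theta L}$. The magnetic translation $\tau_x$ is conjugation by $\exp(\bar xp_1-xp_1^\dagger)$, where $p_1^\dagger=\sum\partial_i$.

Put $c(x)=\tau_xc_0$ and $\rho=c_0^\dagger c_0/\pi$. Then $\tau_x\rho$ is the projected density at $x$, and $\rho[f]=\int f(x)\,\tau_x\rho\,d^2x$ is the projected potential $f$. In particular, $p_k=\rho[z^k]$.

Let $\mathcal A$ consist of the number-conserving operators on Fock space for which all the seminorms

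$$|A|_p=\|A\|+\sum_j(1+j)^p\big(\|[A,c_j]\|+\|[A,c_j^\dagger]\|\big)$$

are finite. Appendix A establishes three properties. In each of them, and in the estimates of sections 2.2 and 2.3 for a given power, the constants involve only finitely many seminorms.

i) $\mathcal A$ is a complete $*$-algebra. It contains the one- and two-body operators with rapidly decreasing matrix elements. Rotations preserve the seminorms, and those of $\tau_xA$ grow at most polynomially in $x$.

ii) The seminorms of $[A,\tau_xB]$ and the norm of $[A,c(x)]$ are $O(|x|^{-\infty})$. Hence commutation with $\int f\,\tau_xB\,d^2x$ preserves $\mathcal A$ if $f$ is polynomially bounded. This covers $p_k$, $\sum z_i^a\partial_i$ and $H$.

iii) Let $F$ be smooth and bounded, with bounded derivatives. There is a map $A\mapsto A_F=F(\mathrm{ad}\,H)A$ of $\mathcal A$, commuting with translations and rotations, such that $A_FP=F(H)AP$ and $PA_F=PAF(-H)$.

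Choose $F$ real, even and supported in $(-\gamma,\gamma)$, with $F(0)=1$, and call the result $\tilde A$. By (1.1),

$$\tilde AP=P\tilde A=PAP .$$

Thus projection on the zero modes preserves locality. The use of such filters is taken from quasi-adiabatic continuation [11].

The derivations $D_\beta A=[A,p_\beta]$, $\beta\ge1$, commute with each other. If $A$ maps zero modes to zero modes, so does $D_\beta A$. For $k>0$,

$$\bar\partial\,\tau_xA=-\tau_xD_1A,\qquad \partial\,\tau_xA=[\tau_xA,p_1^\dagger],\qquad[\tau_xA,p_k]=\sum_{\beta=1}^k\binom k\beta x^{k-\beta}\tau_xD_\beta A.\tag{2.1}$$

We say that $A$ has spin $s$ if $[L,A]=sA$. In that case $\langle\tau_xA\rangle=e^{is\theta}u_A(r)$, which defines the profile $u_A$. The derivation $D_\beta$ raises the spin by $\beta$.

### 2.2. Sharpness of the edge

We first show that

$$\nabla\langle\tau_xA\rangle=O_e(1),\qquad A\in\mathcal A.\tag{2.2}$$

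Let $X=\tau_x\tilde A$ and $Y=\tau_y\tilde B$, and let $P_k$ project on the zero modes of level $k$. There are no negative levels, and level $0$ is spanned by $\Omega$. Therefore

$$\Gamma(\theta)\equiv\langle[X,Y^\theta]\rangle=\sum_{k\ge1}\Big(e^{-ik\theta}\langle XP_kY\rangle-e^{ik\theta}\langle YP_kX\rangle\Big).\tag{2.3}$$

Level $1$ is spanned by $p_1\Omega$, whose squared norm is $N$. Since $\Gamma$ has mean zero, (2.1) gives

$$\bar\partial_x\langle X\rangle\ \partial_y\langle Y\rangle=N\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,(e^{i\theta}-1)\,\Gamma(\theta).$$

Take $B=\rho$, and take $y$ on the same ray as $x$, with $|y|=r'$. By ii), $|\Gamma(\theta)|\le C_q(1+|x-e^{i\theta}y|)^{-q}$. The integral is therefore at most $C_q(1+rr')^{-1}(1+|r-r'|)^{-q}$.

The same holds for $A^\dagger$. Put $G_A(x)=(1+r)|\nabla\langle\tau_xA\rangle|/R$. Since $(1+r)(1+r')\le C(1+rr')(1+|r-r'|)$, we obtain

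$$G_A(x)\,G_\rho(r')\le C_q(1+|r-r'|)^{-q}.\tag{2.4}$$

Let $G_\rho$ attain its maximum $G_*$ at $r_*$. By (2.4), $G_*\le C$ and $G_\rho(r)\le C_qG_*^{-1}(1+|r-r_*|)^{-q}$. Interpolating with $G_\rho\le G_*$ gives

$$G_\rho(r)\le C_q\,G_*^{1/2}\,(1+|r-r_*|)^{-q}.\tag{2.5}$$

The particle number and the angular momentum of $\Omega$ give the sum rules

$$-\pi\int u_\rho'\,r^2dr=N,\qquad-\pi\int u_\rho'\,r^4dr=N(R^2+2-m).\tag{2.6}$$

Subtract $r_*^2$ times the first from the second and use (2.5). This yields $N|R^2+2-m-r_*^2|\le CR(1+r_*)^2$, so $|r_*-R|\le C$. The first sum rule then gives $N\le CR^2G_*^{1/2}$, so $G_*$ is bounded below. Equation (2.4) at $r'=r_*$ now proves (2.2), because $R/(1+r)\le1+|\xi|$.

Let $\omega_x(A)$ be $\langle A\rangle$ for $r\le R$, and the value of $A$ on the empty state for $r>R$. Integrating (2.2) from $0$ or from $\infty$ gives

$$\langle\tau_xA\rangle=\omega_x(A)+O_e(1).\tag{2.7}$$

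In particular, $u_A=O_e(1)$ if $A$ has non-zero spin.

### 2.3. Rigidity of the bulk

Next we show that projected local operators do not fluctuate at the centre. Let $(S_a)$ be the following statement: for some $C,p$ and all $A\in\mathcal A$ commuting with $P$,

$$\|(A-\langle A\rangle)\Omega\|\le CR^{-a}|A|_p .$$

It is trivial for $a=0$. We prove that $(S_a)$ implies $(S_{a+1/8})$.

Put $\delta A=[p_1+p_1^\dagger,A]$, so that $\frac d{dt}\tau_{it}A=-i\delta\,\tau_{it}A$. If $B$ commutes with $P$, then $\tau_tB\,\Omega$ is a zero mode and its mean level is non-negative. For real $t$ this reads

$$\big\langle\tau_t\big(B^\dagger[L,B]+tB^\dagger\delta B\big)\big\rangle\ge0 .$$

Take $t=\pm R/2$ and use (2.7). Since $\langle B^\dagger[L,B]\rangle=O(R^{-2a})$ by $(S_a)$, we get $\mathrm{Re}\langle B^\dagger\delta B\rangle=O(R^{-2a-1})$.

Apply this to $B=A$, $\delta A$ and $A+\delta A$. It follows that $\mathrm{Re}\langle A^\dagger\delta^2A\rangle+\|\delta A\,\Omega\|^2=O(R^{-2a-1})$. By (2.2),

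$$\langle A^\dagger\delta^2A\rangle-\|\delta A\,\Omega\|^2=\langle\delta(A^\dagger\delta A)\rangle\simeq0 .$$

Hence $\|\delta A\,\Omega\|=O(R^{-a-1/2})$.

Now write

$$\langle[A^\dagger,B]\rangle=i\int_0^\infty\langle[A^\dagger,\delta\,\tau_{it}B]\rangle\,dt .$$

The integrand is at most $CR^{-2a-1/2}(1+t)^p$ by the last estimate and $(S_a)$. It is also at most $C_q(1+t)^{-q}$ by ii). A weighted geometric mean of the two bounds gives $\langle[A^\dagger,B]\rangle=O(R^{-2a-1/4})$. Finally,

$$\|(A-\langle A\rangle)\Omega\|^2\le\langle A^\dagger(L-L_0)A\rangle+\langle A(L-L_0)A^\dagger\rangle=\langle[A^\dagger,[L,A]]\rangle .$$

This proves $(S_{a+1/8})$, and hence $(S_a)$ for all $a$.

Apply (2.7) to $B=(\tilde A-\omega_x(A))^\dagger(\tilde A-\omega_x(A))$. For every $A\in\mathcal A$ we find

$$\|(P\tau_xA-\omega_x(A))\,\Omega\|=O_e(1).\tag{2.8}$$

This extends to the excited states:

$$\|(P\tau_xA-\omega_x(A))\,|\lambda\rangle\|=O\big((R+r)^{-\infty}\big),\qquad|\xi|\ge R/4.\tag{2.9}$$

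Indeed, the square of the left side is $\langle\lambda|\tau_xB|\lambda\rangle$. Commute $\tau_xB$ to the right with (2.1). The operators $p_k,p_k^\dagger$ have norms polynomial in $R$ at the angular momenta involved. By (2.8), it therefore suffices that $\omega_x(D_kB')$ be negligible for every $B'\in\mathcal A$. Outside the droplet it vanishes. Inside it equals $\langle B'p_k\rangle$, which is $\simeq0$ by (2.8) for $B'^\dagger$.

### 2.4. The current algebra

The lowering operators $\partial/\partial p_k$ are natural on the polynomials [2,7], but at finite $N$ they are not multiples of the adjoints of the $p_k$. We now realize them as projected potentials $z^{-k}$.

Let $Sz^j=z^{j-1}$ and $S1=0$. For $k>0$ put $s_k=\sum_iS_i^k$. Then

$$Hs_kP=Y_kP,\qquad Y_k=\sum_{i<j}\Pi_{ij}(S_i^k+S_j^k)(1-\Pi_{ij}).$$

We claim that $Y_k\in\mathcal A$. Let $\psi(z_1,z_2)$ be normalized, homogeneous of large degree $d$, and divisible by $(z_1-z_2)^m$. Then

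$$(S_1^k+S_2^k)\psi=(z_1^{-k}+z_2^{-k})\psi-\psi_0 ,$$

where $\psi_0$ consists of at most $2k$ Laurent monomials with coefficients at most $((d-k)!)^{-1/2}$.

Write $z_{1,2}=(Z\pm w)/\sqrt2$. The projector $\Pi_{12}$ keeps the Taylor terms $Z^{d-k-l}w^l$ with $l<m$, and these come from $\psi_0$ alone. The corresponding Taylor coefficients of a monomial are $O(d^m2^{-d/2})$, and $\|Z^{d-k-l}w^l\|\le\sqrt{(d-k)!}$. So the matrix elements of $Y_k$ are $O(d^m2^{-d/2})$, which proves the claim.

Choose $F(0)=0$ and $F(E)=1/E$ for $E\ge\gamma$, and define

$$p_{-k}=s_k-(Y_k)_F,\qquad\text{so that}\qquad p_{-k}P=Ps_kP .$$

For $j\ge k$, the projected potential $z^{-k}1_{|z|>1}$ sends $z^j$ to $z^{j-k}\int_1^\infty t^{j-k}e^{-t}dt/(j-k)!$. It annihilates $z^j$ for $j<k$. It thus differs from $S^k$ by rapidly decreasing matrix elements, and

$$p_{-k}-\rho[z^{-k}1_{|z|>1}]\in\mathcal A.\tag{2.10}$$

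The commutator $[S^k,z^l]$ has finite rank. Hence $[p_{-k},p_l]$ belongs to $\mathcal A$. It has spin $l-k$ and preserves the zero modes. By (2.9) at $x=0$, it acts on $|\lambda\rangle$ as a number $\kappa_k\delta_{kl}$, up to $O(R^{-\infty})$. Since $p_{-k}\Omega=0$, we have $p_{-k}\simeq\kappa_k\,\partial/\partial p_k$ on these states.

To find $\kappa_k$, use $\mathcal L=\sum z_i^{2k+1}\partial_i$. It preserves the zero modes and, with $p_0=N$,

$$\mathcal L\,\Omega=\frac m2\Big(\sum_{a=0}^{2k}p_ap_{2k-a}-(2k+1)p_{2k}\Big)\Omega .$$

The operator $[S^k,z^{2k+1}\partial]-kz^k$ has finite rank. So $[p_{-k},\mathcal L]-kp_k$ is an element of $\mathcal A$ of spin $k$, and by (2.8) it is negligible on $\Omega$. This gives $m\kappa_kp_k\Omega\simeq kp_k\Omega$. Since $(p_1^\dagger)^kp_k\Omega=k!N\Omega$, the norm of $p_k\Omega$ is at least $R^{-C}$. Therefore

$$R^kp_{-k}\,|\lambda\rangle\simeq\nu k\,\frac{\partial}{\partial J_k}|\lambda\rangle=J_{-k}|\lambda\rangle.\tag{2.11}$$

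For $k=1$ we have $[s_1,p_1]=c_0^\dagger c_0$, so $\pi u_\rho(0)=\kappa_1\simeq\nu$.

Applying products of the $p_{-k}$ to a vector $\sum a_\lambda|\lambda\rangle$ of bounded level shows that $\max|a_\lambda|\le R^C\|\sum a_\lambda|\lambda\rangle\|$. Errors $O(R^{-\infty})$ in norm are therefore also $O(R^{-\infty})$ in matrix entries. From now on we identify $J_k$ with $R^{-k}p_k$ for both signs of $k$.

## 3. Dynamics of the edge excitations

### 3.1. The gradient expansion

An operator $X$ on the zero modes that preserves the level is determined by $\langle X\rangle$ and its *vertices*

$$h(k_1,\dots,k_n)=\big\langle[\cdots[X,J_{k_1}],\dots,J_{k_n}]\big\rangle,\qquad\sum_ik_i=0 .$$

Indeed, commutation with $J_k$ differentiates a normal-ordered expression with respect to $J_{-k}/\nu k$, so

$$X\simeq\langle X\rangle+\sum_{n\ge2}\frac1{n!}\sum_{k_1+\dots+k_n=0}h(k_1,\dots,k_n):\prod_i\frac{J_{-k_i}}{\nu k_i}:\ .\tag{3.1}$$

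This holds at a fixed level whenever the norm of $X$ there is polynomial in $R$. Only finitely many terms act.

Let $f(z)=(z/R)^k$, with $k$ of either sign. On the annulus $R/2\le r\le2R$,

$$[\tau_xA,J_k]=\tau_x\Big(\sum_{\beta=1}^{M-1}\frac{f^{(\beta)}(x)}{\beta!}D_\beta A+O(R^{-M})\Big),\tag{3.2}$$

where the remainder is estimated in every seminorm. To see this, use (2.10). The element of $\mathcal A$ there has a negligible commutator with $\tau_xA$. The other term gives $\tau_x\int f(x+y)[A,\tau_y\rho]\,d^2y$, with the unit disc in $x+y$ removed if $k<0$. Expand $f$ in $y$. The Taylor remainder is at most $CR^{-M}(1+|y|)^{M+|k|}$, which ii) makes integrable. Because the remainder is controlled in $\mathcal A$, (3.2) can be iterated.

The coefficient in (3.2) is $(x/R)^k\binom k\beta x^{-\beta}$. It contains the *same polynomial* in $k$ for both signs of $k$, and this is the origin of locality.

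### 3.2. Two-body interactions

Let $b_l^\dagger$ create the normalized pair state $(z_1-z_2)^l$. Resolving the centre of mass of the pair in coherent states gives

$$V=\int\tau_xv\,d^2x,\qquad v=\frac2\pi\sum_lV_l\,b_l^\dagger b_l .$$

For short-range $V$, the operator $v$ lies in $\mathcal A$, has spin zero and annihilates the empty state. In this section we use no other property of it. We replace $v$ by $\tilde v$, which leaves $PVP$ unchanged.

By (2.9), the points outside the annulus make a negligible contribution to the vertices. On the annulus we iterate (3.2). The factors $(x/R)^{k_i}$ cancel because $\sum k_i=0$. Writing $D_\beta=\prod_iD_{\beta_i}$, we obtain

$$h(k_1,\dots,k_n)=\sum_{\beta_i\ge1,\ |\beta|\le M}\frac{g_\beta}{R^{|\beta|-1}}\prod_i\binom{k_i}{\beta_i}+O(R^{1-M}),$$

$$g_\beta=R^{|\beta|-1}\int_{\rm ann}x^{-|\beta|}\langle\tau_xD_\beta v\rangle\,d^2x=2\pi\int_{R/2}^{2R}\Big(\frac Rr\Big)^{|\beta|-1}u_{D_\beta v}\,dr.\tag{3.3}$$

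Since $D_\beta v$ has positive spin, $g_\beta$ is bounded by (2.7). Expanding one order further therefore improves the error to $O(R^{-M})$.

Suppose that some $\beta_i=1$. By (2.1), the integrand of (3.3) is then a total $\bar\partial$ derivative. Because $n\ge2$, the boundary terms contain an operator of positive spin, so $g_\beta\simeq0$. Inserting the remaining terms in (3.1) gives (1.2). This proves I.

### 3.3. The edge tension

On the zero modes, both $\langle\Omega|p_1^\dagger$ and $\langle\Omega|p_{-1}$ vanish outside level $1$. On $p_1\Omega$ they take the values $N$ and $\kappa_1\simeq\nu$. Both operators also annihilate $\Omega$. If $A$ preserves the zero modes, (2.1) and (3.2) thus give the Ward identity

$$\partial\langle\tau_xA\rangle\simeq R^2\langle[\tau_xA,p_{-1}]\rangle=\frac{R^2}{x^2}\,\bar\partial\langle\tau_xA\rangle+\frac{R^2}{x^3}\langle\tau_xD_2A\rangle+O_e(R^{-2})$$

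on the annulus. For $A$ of spin $s$, the profiles of $\partial\langle\tau_xA\rangle$ and $\bar\partial\langle\tau_xA\rangle$ are $\frac12(u_A'\pm su_A/r)$. Solving for the $D_2$ term, we find

$$u_{D_2A}=\xi\,u_A'+s\,u_A+O_e(1/R).\tag{3.4}$$

Define the bulk energy density and the excess energy per unit length by

$$\varepsilon_N=\langle v\rangle,\qquad\alpha_N=\frac{E_N-\pi R^2\varepsilon_N}{2\pi R}.$$

By (2.2), $\alpha_N$ is bounded and equals $-\int\xi u_v'\,dr+O(1/R)$. Equation (3.4) gives

$$\int u_{D_2v}\,dr=-\alpha_N+O(1/R),\qquad\int u_{D_2A}\,dr=(s-1)\int u_A\,dr+O(1/R)\quad(s>0).\tag{3.5}$$

By induction,

$$g_{2,\dots,2}=-2\pi(2n-3)!!\,\alpha_N+O(1/R).\tag{3.6}$$

This result has a geometric meaning. The leading parts of all the vertices are the Taylor coefficients of

$$2\pi R\,\alpha_N\oint\frac{dw}{2\pi iw}:\sqrt{1-w^2\varphi''(w)/R^2}:\ .$$

Formally, this is $\alpha_N\oint\sqrt{dz\,d\bar z}$ for the curve $\bar z=R^2/z+\varphi'(z/R)/R$, that is, tension times perimeter. A perimeter Hamiltonian has been used as a model of Hall interfaces [13]. The description of a droplet by its Schwarz function $\bar z(z)$ is familiar from [14].

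## 4. The spectrum of edge excitations

### 4.1. Coulomb interaction

We set $e=1$.

*Reduction to the edge.* Choose $F=0$ on $[0,\infty)$ and $F=1$ on $(-\infty,-\gamma]$. Then $\rho_FP=0$ and $P\rho_F=P\rho(1-P)$, so

$$P\,\tau_x\rho\,\tau_y\rho\,P=\tau_x\tilde\rho\,\tau_y\tilde\rho\,P+P[\tau_x\rho_F,\tau_y\rho]P .$$

After subtracting the self-interaction, we get $PVP=P\big(W+\int\tau_xv\,d^2x\big)P$, where

$$W=\frac12\iint\frac{\tau_x\tilde\rho\ \tau_y\tilde\rho}{|x-y|},\qquad v=\frac12\int\frac{d^2y}{|y|}\Big([\rho_F,\tau_y\rho]-\frac{e^{-|y|^2/2}}{\pi^2}c_0^\dagger c(y)\Big).\tag{4.1}$$

Section 3.2 applies to $v$, so its vertices are $O(R^{-3})$.

For $W$, write $1/|z|=\bar\partial^2U$ with $U(z)=\frac43\bar z^2/|z|$. Then

$$W=-\frac12\iint U(x-y)\,\tau_xD_1\tilde\rho\ \tau_yD_1\tilde\rho .$$

By (2.9), we may insert smooth cutoffs that restrict $x$ and $y$ to the annulus and equal $1$ for $|\xi|\le R/4$. Terms with a derivative on a cutoff are negligible, and we leave the cutoffs implicit.

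Expand the commutators by (3.2), with $f_i=(z/R)^{k_i}$. The terms with $\beta_i=1$ act as $-f_i'(x)\bar\partial_x-f_i'(y)\bar\partial_y$. We integrate them by parts, which is allowed because all the resulting kernels are Lipschitz. Up to an arbitrarily high power of $1/R$, the $n$-th vertex becomes a finite sum of terms

$$-\frac12\iint K(x,y)\,\langle\tau_xD_1A\ \tau_yD_1A'\rangle,\tag{4.2}$$

$$K=\bar\partial^{|I_0|}U(x-y)\prod_{I_0}\big(f_i'(x)-f_i'(y)\big)\prod_{I_1}\frac{f_i^{(\beta_i)}(x)}{\beta_i!}\prod_{I_2}\frac{f_i^{(\beta_i)}(y)}{\beta_i!}.$$

Here $I_0,I_1,I_2$ partition $\{1,\dots,n\}$ and all $\beta_i\ge2$. The operators are $A=\prod_{I_1}D_{\beta_i}\tilde\rho$ and $A'=\prod_{I_2}D_{\beta_i}\tilde\rho$. With $b=\sum(\beta_i-2)$,

$$|\nabla^jK|\le CR^{-2n-b}|x-y|^{1-j}.\tag{4.3}$$

*The connected part.* Put $\mathcal C=\langle\tau_xA\,\tau_yA'\rangle-\langle\tau_xA\rangle\langle\tau_yA'\rangle$. By (2.8) and the Schwarz inequality, $\mathcal C$ is bounded by a product of $O_e(1)$ factors in $x$ and $y$. By (2.3), with $B=A'$,

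$$\mathcal C=\frac12\Gamma(0)+\frac i2\,{\rm p.v.}\!\int\frac{d\theta}{2\pi}\,\Gamma(\theta)\cot\frac\theta2 .$$

Let $d=|x-y|\ge1$. For $|\theta|\le d/4R$, both $\Gamma$ and $\Gamma'/R$ are $O(d^{-\infty})$. Elsewhere the cotangent is $O(R/d)$, while $\int|\Gamma|\,d\theta=O(1/R)$. Hence $\mathcal C=O(1/d)$.

In the connected part of (4.2), move the two remaining derivatives $D_1$ onto $K$. Use (4.3) and the geometric mean of the two bounds on $\mathcal C$. The integrand decays along the edge as $d^{-3/2}$, so this part is $O(R^{1-2n})$, hence $O(R^{-3})$.

*The disconnected part.* For $A$ of spin $s$,

$$\langle\tau_xD_1A\rangle\,d^2x=e^{i(s+1)\theta}\,R\,d\theta\ \mu_A\,dr,\qquad\mu_A=-\frac{ru_A'-su_A}{2R}=O_e(1).$$

By (4.3), the disconnected part is $O(R^{3-2n})$. So every vertex with $n\ge3$ is $O(R^{-3})$, and only $h(k,-k)$ remains.

We need the moments $\mu_j=\int\xi^j\mu_A\,dr$. By (2.6), the signed measure $-(\pi/\nu)u_\rho'\,dr$, of mass $\simeq1$, has first moment $O(1/R)$ in $\xi$. Its second moment is $\varsigma+O(1/R)$, where

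$$\varsigma=\frac{2-m}4 .$$

This is the known dipole moment of the edge [8,15]. For $s>0$, integration by parts gives

$$\mu_0=\frac{1+s}{2R}\int u_A,\qquad \mu_1=\frac12\int u_A+O(1/R),\qquad \mu_2=\int\xi u_A+O(1/R).$$

Together with (3.4), this yields the following values.

| $A$ | $\mu_0$, up to $O(R^{-2})$ | $\mu_1$ | $\mu_2$, up to $O(1/R)$ |
|---|---|---|---|
| $\tilde\rho$ | $\nu/2\pi$ | $O(1/R)$ | $\nu\varsigma/2\pi$ |
| $D_2\tilde\rho$ | $0$ | $O(1/R)$ | $-\nu\varsigma/\pi$ |
| $D_2^2\tilde\rho$ | $0$ | $O(1/R)$ | $0$ |

Write $y=(R+\xi')e^{i\theta'}$ and $\eta=R(\theta-\theta')$, with $|\eta|\le\pi R$. The region $|\eta|\le1$ contributes $O(R^{-3})$. For $|\eta|\ge1$, expand $K$ to second order in $\xi,\xi'$. Since $|x-y|\ge c|\eta|$, the remainder has a coefficient $O(R^{-4}\eta^{-2})$ and also contributes $O(R^{-3})$.

The terms of orders $0$, $1$ and $2$ are bounded by $R^{-1-b}$, $R^{-2-b}$ and $R^{-3-b}\log R$, times the corresponding moments. If $b\ge1$, one of the two $\mu_0$ is $O(1/R)$, and all three are $O(R^{-3})$. If $b=0$, the table leaves only two contributions larger than this.

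The first has order zero and $A=A'=\tilde\rho$. On the circle, with $\vartheta=\theta-\theta'$,

$$xy\,\big(f_1'(x)-f_1'(y)\big)\big(f_2'(x)-f_2'(y)\big)=-2k^2(\cos\vartheta-\cos k\vartheta).$$

The contribution is therefore

$$\frac{\nu^2k^2}{2\pi R}\int_0^{2\pi}\frac{\cos\vartheta-\cos k\vartheta}{2\sin(\vartheta/2)}\,d\vartheta=\frac{2\nu^2k^2}{\pi R}\sum_{l=2}^k\frac1{2l-1}.\tag{4.4}$$

The second has order two, with $\mu_2$ at one point and $\mu_0$ of $\tilde\rho$ at the other. By rotation invariance we may take $\theta'=0$. We replace the circle by its tangent, and $f_i''/2$ by its value at $R$, namely $t_{1,2}=\binom{\pm k}2R^{-2}$. This changes the integrand by $O(R^{-5})$ and the result by $O(R^{-3})$.

The sum over $I_0,I_1,I_2$ is then generated by $t_1t_2\,\partial_t^2|_{t=0}$. The kernels are generated by

$$U_t(z)=\tfrac43z^{-1/2}(\bar z+2tz)^{3/2},\qquad\tfrac12\,\partial_\xi^2U_t(\xi+i\eta)\big|_{\xi=0}=\frac2{|\eta|\sqrt{1-2t}} .$$

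The moments $\mu_2$ are generated by $(1-2t)\nu\varsigma/2\pi$. Counting both points, we obtain, up to $O(R^{-3})$,

$$-\pi R\int_{1\le|\eta|\le\pi R}\frac{d\eta}{|\eta|}\ \frac{\nu^2\varsigma}{\pi^2}\,t_1t_2\,\partial_t^2\sqrt{1-2t}\,\Big|_{t=0}=\frac{\nu^2\varsigma}{2\pi}\,k^2(k^2-1)\frac{\log R}{R^3}.\tag{4.5}$$

The vertex $h(k,-k)$ is the sum of (4.4) and (4.5), up to $O(R^{-3})$. The operator $J_kJ_{-k}/\nu k$ counts the parts of $\lambda$ equal to $k$. By (3.1), the matrix of $PVP$ is thus diagonal up to $O(R^{-3})$, with frequencies $\omega_k=-h(k,-k)/\nu k$. These are the frequencies (1.5). Gershgorin's theorem completes the proof of III.

The form invariance assumed in [1] multiplies the $\nu=1$ frequencies by $\nu$. We have shown that this is correct at order $1/R$. It does not extend to the next term, where it would give $-\nu$ in place of $1-2\nu$. That term has opposite signs at $\nu=1$ and $\nu=1/3$.

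### 4.2. Short-range interactions

Take $M=5$ in (1.2). Only $T_{22}$ and $T_{23}=T_{32}$ occur. We have

$$\binom k2\binom{-k}2=\frac{k^2(k^2-1)}4,\qquad\binom k2\binom{-k}3+\binom k3\binom{-k}2=-\frac{k^2(k^2-1)}3 .$$

Hence $T_{23}=-\frac23T_{22}$, and

$$T_{22}\,|\lambda\rangle=-\frac1{2\nu}\sum_i\lambda_i(\lambda_i^2-1)\,|\lambda\rangle .$$

The matrix of $PVP$ is therefore diagonal up to $O(R^{-5})$, and its eigenvalues are real. Gershgorin's theorem gives (1.4) with

$$\hat\alpha_N=-\frac1{2\pi}\,\mathrm{Re}\Big(g_{22}-\frac{4g_{23}}{3R}\Big)=\alpha_N+O(1/R).$$

Virtual transitions across the gap do not alter this form at any finite order of perturbation theory. The operators $\int\tau_xv\,d^2x$, with $v$ as in section 3.2, are closed under commutators and under the maps iii). Consider the Schrieffer–Wolff transformation of $H+\zeta V$. At order $\zeta^j$ one meets a Hermitian operator $X_j$ of this class. Let $F_0$ be the filter that defines $\tilde A$, and take the generator $(X_j)_F$ with $F(E)=(1-F_0(E))/E$. It replaces $X_j$ by $\tilde X_j$, which commutes with $P$. The proofs of I and II apply to each $\tilde X_j$.

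### 4.3. Charged excitations

It remains to show that $\varepsilon_N$ and $\alpha_N$ converge. We do this by adding one electron. Let $\Omega'$ and $\langle\cdot\rangle'$ refer to $N+1$ electrons. Then

$$c(y)\,\Omega'=a_Ny^{mN}e^{-|y|^2/2}\,\Theta_y,\qquad\Theta_y=\prod_i(1-z_i/y)^m\,\Omega .\tag{4.6}$$

Appendix B shows that the prefactor has modulus at least $R^{-C}$ on $|y|=R$. For $A\in\mathcal A$ commuting with $P$, define on this circle

$$\Phi(y)=\frac{\langle\Omega|[\tau_xA,c(y)]|\Omega'\rangle}{a_Ny^{mN}e^{-R^2/2}}=\sum_{k\in\mathbb Z}\Phi_k\,y^{-k}.$$

By ii), $|\Phi(y)|\le C_qR^C(1+|x-y|)^{-q}$, with the exponent $C$ independent of $q$.

The first term of the commutator gives $\langle\Omega|\tau_xA|\Theta_y\rangle$, a polynomial in $1/y$ with constant term $\langle\tau_xA\rangle$. Since $\tau_xA\,\Omega'$ has no negative levels, the second gives a power series in $y$ with constant term $\langle\tau_xA\rangle'$. Thus

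$$\Phi_0=\langle\tau_xA\rangle-\langle\tau_xA\rangle' .$$

Outside the annulus this is $O((R+r)^{-\infty})$. In particular, $\varepsilon_{N+1}\simeq\varepsilon_N$.

For $k\ge1$, write $\Theta_y=\exp(-m\sum_lp_l/ly^l)\,\Omega$ as a series in $1/y$, and commute the $p_l$ to the left with (2.1). Define $Q_d$ by $\sum_dQ_d\,t^d=\exp(-m\sum_\beta t^\beta D_\beta/\beta)$. The result is $\sum_d(y-x)^{-d}\langle\tau_xQ_dA\rangle$, so

$$\Phi_k=\sum_{d=1}^k\binom{k-1}{d-1}x^{k-d}\langle\tau_xQ_dA\rangle .$$

For $x$ in the annulus, the bound on $\Phi$ gives

$$\sum_{k=0}^M(-1)^k\binom Mkx^{-k}\Phi_k=\oint\frac{dy}{2\pi iy}\Big(1-\frac yx\Big)^M\Phi(y)=O(R^{C-M}).$$

The $M$-th difference annihilates polynomials of degree less than $M$. Hence $\sum_{k=1}^M(-1)^k\binom Mk\binom{k-1}{d-1}=(-1)^d$ for $d\le M$, and

$$\langle\tau_xA\rangle'-\langle\tau_xA\rangle=\sum_{d=1}^M(-x)^{-d}\langle\tau_xQ_dA\rangle+O(R^{C-M}).$$

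Take $A=\tilde v$ and integrate over the annulus. We have $Q_1=-mD_1$ and $Q_2=-\frac m2D_2+\frac{m^2}2D_1^2$. The $D_1^2$ term is a negligible boundary term, and the terms with $d\ge3$ give $O(R^{-2})$. By (3.5),

$$E_{N+1}-E_N=\pi m\,\varepsilon_N+\frac{\pi m\,\alpha_N}R+O(R^{-2}).$$

The area grows by $\pi m$ and the perimeter by $\pi m/R+O(R^{-3})$. It follows that $\alpha_{N+1}-\alpha_N=O(N^{-3/2})$. Summing over $N$ gives $\varepsilon_N\simeq\varepsilon$ and $\alpha_N=\alpha+O(1/R)$. With (3.6) and section 4.2, this proves II.

As a check, take $\nu=1$ and $V=e^{-t|x|^2}$. The Hartree–Fock excess energy of a straight edge is

$$\alpha=-\frac1{2\pi^2}\sqrt{\frac\pi{t(1+t)}}\int_0^\infty X\Big(e^{-\frac{tX^2}{1+t}}-e^{-\frac{(1+t)X^2}t}\Big)dX=-\frac{1+2t}{4\pi^{3/2}\,(t(1+t))^{3/2}} .$$

Equation (1.4) then reproduces the capillary spectrum of [1], where the tension is defined with the opposite sign.

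The tension does not vanish identically at fractional filling either. Apply the decomposition (4.1) to $V=e^{-|x|^2/b^2}$ with $b$ large. The local term and the connected part contribute $O(b)$ to $\alpha$. Replacing $u_\rho$ by a step function costs $O(b^2)$. The energy of the uniform disc then gives $\alpha=-\nu^2b^3/4\pi^{3/2}+O(b^2)$.

## 5. Conclusions

We have derived the edge dynamics of the $\nu=1/3$ droplet with no assumption of screening, locality or form invariance. The gap makes projected operators local. The one-dimensionality of the first level confines the variation of their expectation values to a layer of finite width. The analyticity of $z^k$ then makes the short-range vertices polynomial in the momenta, order by order. In particular, a short-range interaction generates no Benjamin–Ono term at any order in $1/R$.

For such interactions, the capillary frequencies and the leading non-linear couplings are fixed by the surface term of the ground-state energy. For the Coulomb interaction, the first two terms of the spectrum contain no free parameter.

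The results have three limits. The level is fixed as $N\to\infty$, so edge reconstruction is not covered. For $m>1$ they concern the projected interaction and, in the short-range case, each order of perturbation theory; we have not shown that this series converges uniformly in $N$. For $m\ge5$ they are conditional on (1.1).

## Appendix A. Locality in the lowest Landau level

The arguments adapt known ones for almost local algebras [11] and for continuum Lieb–Robinson bounds [12].

Let $\mathcal A_n$ be the number-conserving polynomials in $c_j,c_j^\dagger$ with $j<n$. Let $c^\#$ denote $c$ or $c^\dagger$. The following conditions on a bounded number-conserving $A$ are equivalent, with equivalent families of seminorms:

(a) $\|[A,c_j^\#]\|=O(j^{-\infty})$;

(b) $\mathrm{dist}(A,\mathcal A_n)=O(n^{-\infty})$;

(c) $\|[A,c^\#(y)]\|=O(|y|^{-\infty})$.

Clearly (b) implies (a). For the converse, let $\chi$ run over the Majorana operators of the modes $j\ge n$, and apply the averages $A\mapsto\frac12(A+\chi A\chi)$ in turn. Each moves $A$ by at most $\frac12\|[A,\chi]\|$ and does not increase the other commutators. The limit is even and commutes with all these modes, so its gauge average lies in $\mathcal A_n$.

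The operator $c(y)$ is a combination of the $c_j$ with coefficients of modulus $e^{-|y|^2/2}|y|^j/\sqrt{j!}\le1$. These are exponentially small for $j\le|y|^2/2$, so (a) implies (c). Conversely, $c_j$ is a Fourier coefficient of $c(y)$ on $|y|=\sqrt j$, multiplied by $O((1+j)^{1/4})$. So (c) implies (a).

Property i) follows from (a), (c) and the Leibniz rule.

For ii), approximate $A$ and $B$ in $\mathcal A_n$ with $n=\lceil|x|\rceil$. Each approximant has at most $4^n$ Majorana monomials, with coefficients bounded by its norm. The overlaps of the first $n$ orbitals with their translates by $x$ are at most $e^{-|x|^2/2+Cn\log(2n)}$. Hence $\|[A,\tau_xB]\|=O(|x|^{-\infty})$. The higher seminorms follow from i) and $|X|_p^2\le C\|X\|\,|X|_{2p+2}$.

For iii), write $H=\int\tau_xh\,d^2x$ with $h\in\mathcal A_m$, as in section 3.2. Let $A(t)=e^{itH}Ae^{-itH}$, and put

$$G_t(y)=\sum_{j<m,\,\#}\|[A,(\tau_yc_j^\#)(-t)]\| .$$

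The commutator $[\tau_xh,\tau_yc_j^\#]$ is a polynomial in the $\tau_xc_i^\#$, $i<m$, with coefficients $O(e^{-|x-y|^2/4})$. The Leibniz rule gives, for $t\ge0$,

$$G_t(y)\le G_0(y)+C\int_0^tds\int d^2x\ e^{-|x-y|^2/4}\,G_s(x),$$

and similarly for $t\le0$. If $A\in\mathcal A_n$, then $G_0(y)\le C\|A\|e^{Cn-|y|}$. Iteration yields $G_t(y)\le C\|A\|e^{C(n+|t|)-|y|}$.

For general $A$ and $|y|\ge4C|t|$, approximate $A$ with $n=\lfloor|y|/4C\rfloor$. By (c), the seminorms of $A(t)$ then grow at most polynomially in $t$.

Finally, write $F(E)/(1+E^2)=\int w(t)e^{itE}dt$. The left side and all its derivatives are integrable, so $w$ is bounded and rapidly decreasing. The operator

$$A_F=\int w(t)\,\big(A+[H,[H,A]]\big)(t)\,dt$$

has the properties iii).

## Appendix B. The amplitude for removing an electron

The function $y^{mN}e^{-y^2/2}$ is largest at $y=R$. By (4.6), it suffices to prove

$$\|c(R+1)\Omega'\|\ge c,\qquad\|\Theta_{R+1}\|\le R^C.\tag{B.1}$$

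Put $n(r)=\|c(r)\Omega'\|^2\le1$. By (2.7) and $n(0)\simeq\nu$, there is a constant $C_0$ with $n(R-C_0)\ge\nu/2$. The function $e^{r^2}n(r)$ is a polynomial in $r^2$ with non-negative coefficients, so $r^2+\log n$ is convex in $\log r$. Apply convexity at $R-C_0-1$, $R-C_0$ and $R+1$. On this interval $r^2$ differs from a linear function of $\log r$ by $O(1)$. This gives the first bound in (B.1).

For the second, let $y=R+d$ with $1\le d\le R$. Let $\Lambda_y$ be the mean level of the normalized state $\Theta_y$, and $n_y$ its density. Then

$$\frac{d\log\|\Theta_y\|}{d\log y}=-\Lambda_y,\qquad\Lambda_y=m\int\mathrm{Re}\frac z{z-y}\ n_y(z)\,d^2z.\tag{B.2}$$

Only the orbitals $j\le R^2$ are occupied. The Poisson tail bound therefore gives $n_y(z)\le e^{-(|z|-R)^2}$ for $|z|\ge R$.

We claim that $\Lambda_y\le CR/d$. Put $\Delta=d+|z-y|$. Take a smooth $\chi$ equal to $1$ below $1/4$ and to $0$ above $1/2$, and define

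$$f(z)=m\,\chi\Big(\frac{|z|-R}\Delta\Big)\,\mathrm{Im}\log(1-z/y),\qquad g=\partial_\theta f .$$

The support of $f$ avoids the cut $[y,\infty)$, and on it $|z|\le3y$ and $|z-y|\ge d/3$. Hence $|\nabla^jf|\le C\Delta^{-j}$ and $|\nabla^jg|\le CR\Delta^{-j-1}$. Moreover, $g=m\,\mathrm{Re}\frac z{z-y}$ wherever $|z|-R<\Delta/4$.

Put $X=\int f\,\tau_z\tilde\rho\,d^2z$ and $X'=i[L,X]=\int g\,\tau_z\tilde\rho\,d^2z$. By (B.2) and the density bound, the expectation of $X'$ in $\Theta_y$ is $\Lambda_y+O(R/d)$. The unitary $e^{-2iX}$ preserves the zero modes, so the mean level of $e^{-2iX}\Theta_y$ is non-negative. Taylor's formula gives

$$0\le\Lambda_y-2\big(\Lambda_y+O(R/d)\big)+2\|[X,X']\| .\tag{B.3}$$

In the commutator

$$[X,X']=\iint f(z)\,g(z+w)\,\tau_z[\tilde\rho,\tau_w\tilde\rho]\,d^2w\,d^2z,$$

expand $g$ to first order in $w$. The constant term vanishes by conservation of particle number. Since $p_1$ commutes with $H$, the linear terms are commutators with $p_1$ and $p_1^\dagger$. By (2.1), they give $\int(\bar\partial f\,\partial g-\partial f\,\bar\partial g)\,\tau_z\tilde\rho\,d^2z$. This term and, by ii), the Taylor remainder have norms at most $CR\int\Delta^{-3}d^2z\le CR/d$. Equation (B.3) now proves the claim.

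At $y=2R$ the mean level is bounded. By Markov's inequality, half of $\|\Theta_{2R}\|^2$ comes from boundedly many levels. Each of these components is a polynomial of bounded degree in the $p_k$ applied to $\Omega$, so $\|\Theta_{2R}\|\le R^C$. Integrating the first equation of (B.2) from $2R$ down to $R+1$ adds at most $C\log R$ to $\log\|\Theta_y\|$. This proves (B.1).

## References

[1] A. Cappelli, C. A. Trugenberger and G. R. Zemba, *$W_{1+\infty}$ dynamics of edge excitations in the quantum Hall effect*, cond-mat/9407095.

[2] X.-G. Wen, Int. J. Mod. Phys. B 6 (1992) 1711; M. Stone, Phys. Rev. B 42 (1990) 8399.

[3] V. A. Volkov and S. A. Mikhailov, Sov. Phys. JETP 67 (1988) 1639; S. Giovanazzi, L. Pitaevskii and S. Stringari, Phys. Rev. Lett. 72 (1994) 3230.

[4] A. Cappelli and L. Maffi, *W-infinity symmetry in the quantum Hall effect beyond the edge*, arXiv:2103.04163.

[5] A. Nardin and I. Carusotto, *Linear and nonlinear edge dynamics of trapped fractional quantum Hall droplets*, arXiv:2203.02539.

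[6] R. Fern, R. Bondesan and S. H. Simon, *Effective edge state dynamics in the fractional quantum Hall effect*, arXiv:1805.04108; the conjecture is in section III C.

[7] J. Dubail, N. Read and E. H. Rezayi, Phys. Rev. B 86 (2012) 245310.

[8] P. Wiegmann, Phys. Rev. Lett. 108 (2012) 206810.

[9] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (24 September 2026), github.com/openai/math.

[10] Q. Gao, *Improving the lower bound on the Laughlin gap: an SDP search*, arXiv:2610.12700.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B 72 (2005) 045141; A. Kapustin and N. Sopenko, J. Math. Phys. 63 (2022) 091903.

[12] B. Hinrichs, M. Lemm and O. Siebert, arXiv:2310.17736; S. Bachmann and G. De Nittis, arXiv:2406.15670.

[13] O. Türker and K. Yang, *String-like theory of quantum Hall interfaces*, Phys. Rev. B 106 (2022) 245138.

[14] P. Wiegmann and A. Zabrodin, Commun. Math. Phys. 213 (2000) 523.

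[15] Y. Park and F. D. M. Haldane, Phys. Rev. B 90 (2014) 045123.
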